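# Minimal occupation of the central trap in spatial adiabatic passage between optical tweezers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial adiabatic passage (SAP) carries an atom between two traps through a third one that stays nearly empty. In the three-mode model, the time spent in the central trap vanishes as the duration $T$ grows. Here, we determine the actual optimum for slowly moving Gaussian tweezers, using the one-dimensional Schrödinger equation without mode truncation. We prove that the time spent in the central trap is asymptotically at least an explicit constant $\tau$, and we give a counter-intuitive sequence that attains it. The optimal SAP fidelity is therefore $1-\tau/T+o(1/T)$. Both statements remain valid when the central trap is replaced by a static chain of unequal tweezers. For fermions in vibrational levels $0,\dots,\ell$ of identical tweezers, the scaling changes. The smallest peak occupation is then $T^{-\gamma+o(1)}$, where $\gamma=2\kappa_\ell/(\kappa_0+\kappa_\ell)$ and $\kappa_n$ is the spatial decay constant of level $n$.

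***Introduction –*** Dark states allow a quantum system to be steered while an unwanted intermediate state is avoided. The standard example is stimulated Raman adiabatic passage [1]. In its spatial counterpart, SAP, the states are localized in three traps and coupled by tunneling [2]. Florshaim *et al.* demonstrated SAP with a few fermions in optical tweezers [3]. They assessed it with a fidelity that rewards arrival in the last trap and penalizes occupation of the central one.

Optimal control of the intermediate population is well developed for three-level systems [4]. There, at fixed coupling strength, the population can be made to fall as $T^{-2}$. This suggests "transport without transit" [5]. In real space, however, the dark state has a finite weight in the central well [6], and the probability current must cross that well [7]. The central population of moving traps has been optimized numerically [8].

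Two works are closest to ours. Opatrný and Das separated static and dynamical contributions to the central population of a triple well, and estimated that its peak cannot fall faster than $1/T$ [9]. They also pointed out the need to adjust the outer well depths. Vogell *et al.* found the same competition for photons in a fiber, using a three-mode description of the fiber and multimode numerics [10]. Photonic transfer through multimode channels has since been developed further [11]. To our knowledge, no sharp bound with a matching protocol has been proved for moving traps, for one atom or for several.

In this paper, we solve both problems in the limit of slow transfer. For one atom we obtain the exact leading constant, for a general central potential. For several atoms we obtain the exact exponent. All results are analytical.

***SAP model –*** We set $\hbar=2m=w_0=1$, where $w_0$ is the beam waist. A tweezer has potential $V(x)=-U_0e^{-2x^2}$ and Hamiltonian $h=-\partial_x^2+V$. Let $\phi$ be any real normalized bound state of $h$. Its energy is $E=-\kappa^2$, and its tail is $\phi(x)\simeq Ce^{-\kappa x}$ as $x\to+\infty$, with $C>0$. Throughout, $\simeq$ denotes equality of two functions and their first derivatives up to terms with Gaussian decay. Such asymptotics follow from variation of constants.

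The atom evolves under $H=-\partial_x^2+U$, with

$$
U(x,t)=[1+u_1(t)]V(x+d_1(t))+V_c(x)+[1+u_3(t)]V(x-d_3(t)). \tag{1}
$$

The controls are the distances $d_i$ and the relative depth corrections $u_i$. Both are accessible with the acousto-optical deflector of Ref. [3]. The static potential $V_c$ may be any real continuous function with Gaussian decay, and we write $h_c=-\partial_x^2+V_c$. Three identical tweezers correspond to $V_c=V$.

The localized states are $\phi_1(x)=\phi(d_1+x)$ and $\phi_3(x)=\phi(d_3-x)$. After removing the phase $e^{-iEt}$, the state obeys

$$
i\dot\Psi=A\Psi,\qquad A=H-E,\qquad \Psi(0)=\phi_1 .
$$

The central region is a fixed bounded interval $I$ around $x=0$, and $\|\cdot\|_I$ is the $L^2(I)$ norm. We define $P_2(t)=\|\Psi(t)\|_I^2$ and $P_3=|\langle\phi_3,\Psi(T)\rangle|^2$. The dwell time and the fidelity of Ref. [3] are

$$
D=\int_0^TP_2\,dt,\qquad f_{\rm SAP}=P_3\left(1-\frac DT\right). \tag{2}
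$$

Slowing down a fixed trajectory does not bring $f_{\rm SAP}$ to unity. If the atom follows an instantaneous eigenfunction, $P_2$ tends to the weight of that eigenfunction in $I$. This weight is positive, since a nonzero solution of the stationary equation cannot vanish on an interval. The geometry must therefore depend on $T$.

We consider families of protocols with $T\to\infty$. The notation $X\lesssim Y$, or $X=\tilde O(Y)$, means $\|X\|\le T^{o(1)}Y$ uniformly in $t$. The letter $K$ denotes constants independent of $T$. A smooth protocol is called *slow* if:

1. $\min_t d_i\to\infty$ and $\max_t|u_i|\to0$, at any rate;
2. $\dot d_i,\dot u_i\lesssim T^{-1}$ and $\ddot d_i,\ddot u_i\lesssim T^{-2}$;
3. the atom is initially isolated, $A(0)\phi_1\lesssim T^{-1}$.

We assume nothing about the pulse order or about following a dark state.

***Crossing time –*** We first relate the current through the central region to its occupation. Let $v_1,v_2$ be real solutions of $(h_c-E)v=0$ with $v_1v_2'-v_2v_1'=1$. They need not be normalizable. Define

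$$
\tau=\sqrt{\|v_1\|_I^2\,\|v_2\|_I^2-\langle v_1,v_2\rangle_I^2}>0 . \tag{3}
$$

In ordinary units, the right-hand side is multiplied by $2m/\hbar$. The Gram matrix in Eq. (3) is analogous to the on-shell dwell-time matrix of scattering theory [12].

A change of basis that preserves the Wronskian leaves $\tau$ unchanged, so we take $\langle v_1,v_2\rangle_I=0$. A stationary wave $\psi_0=\alpha_1v_1+\alpha_2v_2$ carries the current $j=2\,{\rm Im}(\bar\psi_0\psi_0')=2\,{\rm Im}(\bar\alpha_1\alpha_2)$. Hence

$$
\|\psi_0\|_I^2=|\alpha_1|^2\|v_1\|_I^2+|\alpha_2|^2\|v_2\|_I^2\ge\tau|j| . \tag{4}
$$

Equality holds, with $j=1$, for

$$
\Phi=\frac{\|v_2\|_I\,v_1+i\|v_1\|_I\,v_2}{\sqrt{2\tau}} . \tag{5}
$$

Any $\psi\in H^2(I)$ can be written as $\psi=\psi_0+G(h_c-E)\psi$. Here $\psi_0$ is the stationary wave with the same value and derivative at $x=0$, and

$$
(Gf)(x)=\int_0^x[v_1(x)v_2(y)-v_2(x)v_1(y)]f(y)\,dy .
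$$

The squared bracket is symmetric in $x,y$ and integrates to $2\tau^2$ over $I\times I$. The Hilbert–Schmidt norm of $G$ is thus at most $\tau$, and Eq. (4) gives

$$
\sqrt{\tau|j(0)|}\le\|\psi\|_I+\tau\|(h_c-E)\psi\|_I .
$$

Taking the $L^2$ norm in time, we obtain

$$
\sqrt{\tau|q|}\le\sqrt D+\tau\sqrt\Lambda,\qquad \Lambda=\int_0^T\|(h_c-E)\Psi\|_I^2\,dt, \tag{6}
$$

where $q=\int_0^Tj(0,t)\,dt$ is the probability carried across $x=0$. This inequality holds for every duration and every drive.

***Vibrational excitation –*** To use Eq. (6), we need to show that a slow protocol keeps the atom near the energy $E$. Choose $g>0$ so that $[E-2g,E+2g]$ lies below zero and contains no eigenvalue of $h$ or $h_c$ other than $E$.

Take a smooth partition $\chi_1^2+\chi_2^2+\chi_3^2=1$, with $\chi_i=1$ near trap $i$, that varies over the middle thirds of the two gaps. Let $h_i$ be the Hamiltonian of trap $i$ alone, without depth correction. Suppose that $\psi$ is a unit vector with $\|(H-E')\psi\|=o(1)$ and $|E'-E|\le3g/2$. Then $\|(h_i-E')\chi_i\psi\|=o(1)$ for each $i$. At least one $\chi_i\psi$ has norm at least $3^{-1/2}$, which forces $E'-E=o(1)$.

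The spectrum of $A$ in $[-3g/2,3g/2]$ therefore shrinks to zero. Let $\Pi(t)$ be its spectral projector. The rank of $\Pi$ is at most three. Otherwise its range would contain a unit vector with every $\chi_i\psi$ orthogonal to $\ker(h_i-E)$, and all three pieces would be $o(1)$.

We claim that

$$
A(1-\Pi)\Psi\lesssim T^{-1}. \tag{7}
$$

The proof is the usual integration by parts of adiabatic theory [13], carried out in the energy norm. With $R=(A-z)^{-1}$, set

$$
X=-\frac1{2\pi}\oint_{|z|=g}R\,[\dot\Pi,\Pi]\,R\,dz .
$$

Since $\Pi=-(2\pi i)^{-1}\oint R\,dz$ and $[[\dot\Pi,\Pi],\Pi]=\dot\Pi$, we have $[A,X]=i\dot\Pi$. Both $R$ and $AR$ are bounded on the contour. Hence $X,AX\lesssim T^{-1}$ and $\dot X,A\dot X\lesssim T^{-2}$.

The vector $Z=(1-\Pi-X)\Psi$ satisfies

$$
(i\partial_t-A)Z=-i\dot X\Psi,\qquad (i\partial_t-A)AZ=i\dot AZ-iA\dot X\Psi .
$$

Initially $Z,AZ\lesssim T^{-1}$, by condition 3. Duhamel's formula propagates this bound first for $Z$ and then for $AZ$, which proves Eq. (7). Because of the gap $g$, the $H^2$ norm of $(1-\Pi)\Psi$ is also $\tilde O(T^{-1})$.

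***Fidelity bound –*** Our first result is that *every slow protocol satisfies*

$$
D\ge\tau P_3-o(1),\qquad f_{\rm SAP}\le1-\frac{\tau-o(1)}{T}. \tag{8}
$$

In particular, $\max_tP_2\ge[\tau P_3-o(1)]/T$.

The difficulty is that the energy spread within the range of $\Pi$ may vanish arbitrarily slowly. We therefore compare $\Lambda$ with $D$ itself, as in Bernstein's inequality for band-limited functions.

Choose a Schwartz function $k$ with $\int k(s)e^{isa}ds=a$ for $|a|\le1$. Fix $0<\lambda<1$, and put $k_\lambda(s)=\lambda^2k(\lambda s)$. For large $T$,

$$
A\Pi=\int k_\lambda(s)e^{isA}\Pi\,ds .
$$

Whenever $t-s\in[0,T]$, Duhamel's formula and Eq. (7) give

$$
e^{isA(t)}\Pi(t)\Psi(t)-\Psi(t-s)\lesssim(1+s^2)/T .
$$

For the remaining $s$, we bound the norm of $e^{isA}\Pi\Psi$ by one. It follows that

$$
\|A\Psi(t)\|_I\le\int_0^T|k_\lambda(t-t')|\sqrt{P_2(t')}\,dt'+\int_{t-s\notin[0,T]}|k_\lambda(s)|\,ds+\tilde O(T^{-1}).
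$$

In $L^2(0,T)$, the first term has norm at most $K\lambda\sqrt D$, by Young's inequality. The second has norm at most $K\sqrt\lambda$, and the third has norm $o(1)$. Here $K$ is independent of $\lambda$. Since $U-V_c\to0$ uniformly on $I$,

$$
\sqrt\Lambda\le[K\lambda+o(1)]\sqrt D+K\sqrt\lambda+o(1).
$$

We insert this in Eq. (6), let $T\to\infty$, and then let $\lambda\to0$. The result is $D\ge\tau|q|-o(1)$. The states $\phi_1$ and $\phi_3$ are localized on opposite sides of the origin, so $q\ge P_3-o(1)$. This proves the first bound in Eq. (8). The second follows because $P_3-\tau P_3^2/T$ increases on $[0,1]$ when $T>2\tau$.

***Optimal sequence –*** We now present the main result, a sequence that attains Eq. (8). The outer tweezers are moved so that their tails continuously feed and absorb the optimal wave $\Phi$.

Let $\xi$ be the outward coordinate, equal to $-x$ on side $i=1$ and to $x$ on side $i=3$. For large $\xi$,

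$$
\Phi\simeq a_ie^{\kappa\xi}+b_ie^{-\kappa\xi},\qquad 4\kappa\,{\rm Im}(\bar a_ib_i)=\pm1. \tag{9}
$$

The second relation expresses $j=1$, with the upper sign for $i=1$. In particular, $a_i\ne0$.

We prescribe the transferred probability $p(t)$ through

$$
t-\frac T2=T_0\left(p-\frac12\right)+T_1\ln\frac p{1-p},\qquad T_1=\frac T{\ln^2T}. \tag{10}
$$

The constant $T_0=T[1-O(1/\ln T)]$ is fixed by $p(0)=1-p(T)=T^{-2}$. With $p_1=1-p$ and $p_3=p$, the controls are

$$
d_i=\frac1{2\kappa}\ln\frac{C^2p_i}{|a_i|^2\dot p},\qquad 
u_i=\frac{2\kappa\,{\rm Re}(\bar a_ib_i)}{\langle\phi,V\phi\rangle}\,\frac{\dot p}{p_i}. \tag{11}
$$

The ratios $\dot p/p_i$ play the role of the emission and absorption rates in photonic wave-packet shaping [14].

*This protocol is slow, and the exact solution of the Schrödinger equation satisfies*

$$
P_2(t)=\tau\dot p(t)+\tilde O(T^{-3/2}),\qquad 1-P_3\lesssim T^{-2}. \tag{12}
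$$

Since $\dot p\le1/T_0$ and $\int_0^T\dot p\,dt=1-2T^{-2}$, it follows that

$$
D=\tau+\tilde O(T^{-1/2}),\qquad \max_tP_2=\frac{\tau+o(1)}T,\qquad f_{\rm SAP}=1-\frac\tau T+\tilde O(T^{-3/2}). \tag{13}
$$

One sequence is thus asymptotically optimal for all three quantities.

We first check that the protocol is slow. Equation (10) gives $\dot p=\Gamma p(1-p)$, where $\Gamma=[T_1+T_0p(1-p)]^{-1}$. Repeated differentiation shows that the $r$th derivatives of $\ln p_i$, $\ln\dot p$ and $d_i$ are $\tilde O(T^{-r})$, and that those of $u_i$ are $\tilde O(T^{-r-1})$. Moreover,

$$
[1-o(1)]\ln T\le2\kappa d_i\le[3+o(1)]\ln T .
$$

Finally, $\|A(0)\phi_1\|\le K(e^{-\kappa d_1(0)}+|u_1(0)|)\lesssim T^{-3/2}$.

To prove Eq. (12), we construct approximate solutions in three regions and join them. Put $\beta=\sqrt{\dot p}\lesssim T^{-1/2}$ and $c_i=\sqrt{p_i}\,a_i/|a_i|$. Equations (9) and (11) imply

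$$
c_iCe^{-\kappa d_i}=\beta a_i,\qquad 
i\frac{\dot c_i}{c_i}-u_i\langle\phi,V\phi\rangle=-2\kappa\frac{\beta^2}{p_i}\bar a_ib_i. \tag{14}
$$

Near tweezer $i$ we use the inward coordinate $y=d_i-\xi$. The regions will be joined at $y_0=(\ln T)^{2/3}$. At this distance $e^{\kappa y_0}=T^{o(1)}$, while $V(y_0)$ is smaller than every power of $T$. In each region, the potentials of the other two traps are therefore negligible to all orders.

*Central region.* Fix a solution of $(h_c-E)\Phi_1=\Phi$. For some constants $a_i'$, its tails are

$$
\Phi_1=\left(a_i'-\frac{a_i\xi}{2\kappa}\right)e^{\kappa\xi}+O(\xi e^{-\kappa\xi}).
$$

The function $\Psi_c=\beta\Phi+i\dot\beta\Phi_1$ obeys

$$
(i\partial_t-h_c+E)\Psi_c=-\ddot\beta\,\Phi_1 .
$$

By Eq. (14), $\beta e^{\kappa d_i}\le K$. Since also $\ddot\beta/\beta\lesssim T^{-2}$, this residual has norm $\tilde O(T^{-2})$ between the outer tweezers. In the joining zones $y_0\le y\le y_0+1$, we have

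$$
\Psi_c=c_iCe^{-\kappa y}\left[1+\mu_i+\frac{i\dot\beta}{2\kappa\beta}y\right]+\beta b_ie^{-\kappa d_i}e^{\kappa y}+\tilde O(T^{-2}), \tag{15}
$$

where $\mu_i=i(\dot\beta/\beta)(a_i'/a_i-d_i/2\kappa)$. The same expansion holds for the spatial derivative.

*Outer regions.* For $y\le y_0+1$, take $\Psi_i=c_i[\phi(y)+\zeta_i(y,t)]$. The correction $\zeta_i$ decays as $y\to-\infty$ and solves

$$
(h-E)\zeta_i=\sigma_i,\qquad \sigma_i=i\frac{\dot c_i}{c_i}\phi+i\dot d_i\phi'-u_iV\phi . \tag{16}
$$

Such a solution exists, because a tail growing toward $-\infty$ can be removed with the second homogeneous solution. It is unique up to a multiple of $\phi$.

Equation (14) gives $\dot c_i/c_i-\kappa\dot d_i=\dot\beta/\beta$, so $\sigma_i\simeq i(\dot\beta/\beta)Ce^{-\kappa y}$ as $y\to+\infty$. We choose the free multiple of $\phi$ so that

$$
\zeta_i\simeq\left[\mu_i+\frac{i\dot\beta}{2\kappa\beta}y\right]Ce^{-\kappa y}+\tilde b_ie^{\kappa y}.
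$$

Integrating the identity $(\phi'\zeta_i-\phi\zeta_i')'=\phi\sigma_i$ over the line gives $-2\kappa C\tilde b_i=\langle\phi,\sigma_i\rangle$. Using $\langle\phi,\phi'\rangle=0$ and both parts of Eq. (14), we find

$$
c_i\tilde b_i=\frac{c_i\beta^2\bar a_ib_i}{Cp_i}=\beta b_ie^{-\kappa d_i}.
$$

Thus $\Psi_i$ agrees with Eq. (15), in value and spatial derivative, up to $\tilde O(T^{-2})$.

By Eq. (16), the residual of $\Psi_i$ in the Schrödinger equation is

$$
c_i\left[i\frac{\dot c_i}{c_i}\zeta_i+i\dot d_i\,\partial_y\zeta_i+i\partial_t\zeta_i-u_iV\zeta_i\right].
$$

The function $\zeta_i$ is a linear combination of four fixed functions of $y$, whose $H^1$ norms on $y\le y_0+1$ are $T^{o(1)}$. The coefficients are $\tilde O(T^{-1})$, and their time derivatives are $\tilde O(T^{-2})$. The residual is therefore $\tilde O(T^{-2})$.

*Joining.* We interpolate between $\Psi_i$ and $\Psi_c$ with a fixed smooth cutoff function of $y-y_0$, and call the result $\Psi_{\rm app}$. Derivatives of the cutoff multiply only $\Psi_i-\Psi_c$ and its spatial derivative. Hence

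$$
(i\partial_t-A)\Psi_{\rm app}\lesssim T^{-2}.
$$

The growing tails of $\beta\Phi$ coincide with the tails of $c_i\phi_i$, so

$$
\Psi_{\rm app}-c_1\phi_1-c_3\phi_3\lesssim\beta+T^{-1}.
$$

At both endpoints $\beta\lesssim T^{-3/2}$, and $|c_3(0)|=|c_1(T)|=T^{-1}$. Up to a constant phase, Duhamel's formula now gives $\Psi-\Psi_{\rm app}\lesssim T^{-1}$ at all times. The final state is within $\tilde O(T^{-1})$ of a multiple of $\phi_3$. In the central region, $\|\Psi\|_I=\beta\sqrt\tau+\tilde O(T^{-1})$. This proves Eq. (12).

The sequence has a simple form for identical tweezers and symmetric $I$. We may take $v_1=\phi$ and $v_2$ of opposite parity. Then $|a_i|^2=\nu/(8\tau\kappa^2C^2)$, where $\nu=\|\phi\|_I^2$. In terms of the tunneling rates $J_{12}=4\kappa C^2e^{-\kappa d_1}$ and $J_{23}=4\kappa C^2e^{-\kappa d_3}$, Eq. (11) becomes

$$
J_{12}^2=\frac{2\nu}\tau\frac{\dot p}{1-p},\qquad J_{23}^2=\frac{2\nu}\tau\frac{\dot p}{p},\qquad \dot\theta=\frac{\tau}{4\nu}J_{12}J_{23}, \tag{17}
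$$

with the usual mixing angle $\tan\theta=J_{12}/J_{23}$. The rate $J_{23}$ decreases while $J_{12}$ increases, which is the counter-intuitive order. The last relation ties the sweep rate to the couplings. It makes the two terms of Eq. (4) equal: the nonadiabatic population of the central bound state, and the static weight of the dark state. The three-mode model contains only the first.

***Several atoms –*** The experiment of Ref. [3] transfers a few non-interacting fermions at once. Consider identical tweezers, $V_c=V$, with one atom in each of the levels $n=0,\dots,\ell$, where $\ell\ge1$. Their energies are $-\kappa_n^2$. Each orbital evolves independently, and the mean number of atoms in $I$ is $N_2=\sum_nP_2^{(n)}$. In the definition of a slow protocol, condition 3 now applies to every occupied level. Set

$$
\gamma=\frac{2\kappa_\ell}{\kappa_0+\kappa_\ell}<1 .
$$

*Every slow protocol with $P_3^{(0)}\ge1/2$ satisfies*

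$$
\max_tN_2\ge T^{-\gamma-o(1)}. \tag{18}
$$

*Conversely, the slow protocol with $u_1=u_3=0$ and*

$$
d_{1,3}=\frac{\ln T}{\kappa_0+\kappa_\ell}+\ln\left(1+e^{\mp s}\right),\qquad s=\left(\frac{2t}T-1\right)\ln^2T, \tag{19}
$$

*achieves $N_2\lesssim T^{-\gamma}$ and $1-P_3^{(n)}\lesssim T^{-\gamma}$ for all occupied levels.* The exponent reflects a competition. The lowest atom needs the tweezers close enough to tunnel, while the highest has the longest tail in the central trap.

We begin with Eq. (19). Fix a level and drop its index. Let $\Omega=T^{-\kappa/(\kappa_0+\kappa_\ell)}$, so that the larger of $e^{-\kappa d_1}$ and $e^{-\kappa d_3}$ is always of order $\Omega$.

Let $F:\mathbb C^3\to L^2$ have columns $\phi_1,\phi,\phi_3$. The exponential tails give $AF\lesssim\Omega$ and $F^\dagger F-1\lesssim\Omega$. Hence $(1-\Pi)F\lesssim\Omega$, and

$$
B=\Pi F(F^\dagger\Pi F)^{-1/2}=F+\tilde O(\Omega)
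$$

is a real isometry onto the range of $\Pi$. The reduced Hamiltonian is $M=B^\dagger AB=F^\dagger AF+\tilde O(\Omega^2)$. The diagonal and corner entries of $F^\dagger AF$ are $O(\Omega^2)$. The remaining entries follow from $\int V\phi\,e^{-\kappa x}dx=\mp2\kappa C$, which is obtained from $V\phi=\phi''-\kappa^2\phi$ by integration by parts. Up to signs of the basis vectors,

$$
M=\frac12\begin{pmatrix}0&J_{12}&0\\J_{12}&0&J_{23}\\0&J_{23}&0\end{pmatrix}+\tilde O(\Omega^2). \tag{20}
$$

The contour formula for $\Pi$ shows that the $r$th derivatives of $B$ and $M$ are $\tilde O(T^{-r})$ for every $r$. Since $M\lesssim\Omega$, the Landau–Kolmogorov interpolation inequality gives $T\dot M\lesssim\Omega^{1-1/r}$ and $T^2\ddot M\lesssim\Omega^{1-2/r}$. Here $r$ is arbitrary and $\Omega$ is a fixed power of $T$. Thus $\dot M\lesssim\Omega/T$ and $\ddot M\lesssim\Omega/T^2$.

Let $e$ be the real unit eigenvector for the middle eigenvalue $\epsilon$ of $M$, and let $S$ be the inverse of $M-\epsilon$ on $e^\perp$. The gap is of order $\Omega$, so

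$$
\dot e\lesssim T^{-1},\qquad \ddot e\lesssim T^{-2},\qquad S\lesssim\Omega^{-1},\qquad \dot S\lesssim(\Omega T)^{-1}.
$$

By Eq. (7), the vector $c=B^\dagger\Psi$ obeys

$$
i\dot c=(M-iB^\dagger\dot B)c+\tilde O(T^{-2}).
$$

The matrix $B^\dagger\dot B$ is real and antisymmetric, so $w=\dot e+B^\dagger\dot Be$ is orthogonal to $e$. Substitution shows that $\exp(-i\int\epsilon\,dt)(e+iSw)$ solves this equation with residual $\tilde O(\Omega^{-1}T^{-2})$.

By Eq. (20), $e$ is within $\tilde O(\Omega)$ of the three-mode dark state. That state runs from trap 1 to trap 3, with endpoint errors smaller than any power of $T$. Its wave function has norm $O(\Omega)$ in $I$. Duhamel's formula therefore yields

$$
P_2,\ 1-P_3\lesssim\left(\Omega+\frac1{\Omega T}\right)^2\lesssim T^{-\gamma},
$$

where the last step uses $\kappa_\ell\le\kappa\le\kappa_0$. The same proof applies to a single atom with $\gamma=1$. Position control alone thus reaches the optimal single-atom exponent.

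To prove Eq. (18), we need pointwise estimates for a vector $\psi$ in the range of $\Pi$ with $\|\psi\|\le1$. Fix a small $\eta>0$, on which the constants $K$ may now depend, and set $Y=(\psi,A\psi/\eta,A^2\psi/\eta^2)$. The range of $\Pi$ has dimension at most three, and its eigenvalues tend to zero. The Cayley–Hamilton theorem then gives

$$
Y''=(\kappa^2+U-L)Y . \tag{21}
$$

The matrix $L$ is independent of $x$ and tends to $\eta$ times the nilpotent shift matrix. In particular, $\|L\|\le2\eta$ for large $T$.

On $I$, the coefficients of Eq. (21) converge uniformly. If the first component of a solution of the limiting system vanishes on $I$, so do the others, since they are obtained by applying $(h-E)/\eta$. Compactness therefore gives $|Y(0)|+|Y'(0)|\le K\|\psi\|_I$. We apply Grönwall's inequality to $\kappa^2|Y|^2+|Y'|^2$, using $\int|U|\,dx\le K$, and obtain

$$
|Y(x)|\le K\|\psi\|_I\,e^{\kappa^+|x|},\qquad \kappa^+=\kappa+\eta/\kappa . \tag{22}
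$$

Beyond a fixed distance from the trap centers, $|U|\le\eta$. There, $|Y|''\ge(\kappa^-)^2|Y|$ in the sense of distributions, with $\kappa^-=\sqrt{\kappa^2-3\eta}$. Also $|Y|\le K$ everywhere, because its $H^2$ norm is bounded. The maximum principle and Eq. (22) give

$$
|Y|\le K\left[\|\psi\|_I\,e^{-\kappa^-\xi}+e^{-\kappa^-(d_i-\xi)}\right],\qquad 0\le\xi\le d_i . \tag{23}
$$

Suppose that Eq. (18) fails. Then, along a sequence $T\to\infty$, we have $N_2(t)\le P:=T^{-\gamma'}$ for all $t$, with some $\gamma<\gamma'<1$. Choose $\eta$ so small that $\rho=\kappa_0^-/\kappa_\ell^+$ satisfies

$$
\gamma'(1+\rho)/2>1. \tag{24}
$$

This is possible because $\gamma(1+\kappa_0/\kappa_\ell)/2=1$, and it implies $\rho>1$. By Eq. (7), the projected orbital $\psi=\Pi\Psi$ of each level obeys $\|\psi\|_I\le2\sqrt P$.

The highest atom has energy close to $-\kappa_\ell^2$, so $\int|U||\psi|^2dx\ge\kappa_\ell^2/2$. Inserting Eq. (22) shows that, at every time,

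$$
e^{-\kappa_\ell^+\max(d_1,d_3)}\le K\sqrt P . \tag{25}
$$

One of the two gaps must therefore always be wide.

Divide $[0,T]$ into $T^{o(1)}$ intervals, on each of which both distances change by at most one. The lowest atom is transferred with probability at least $1/2$. On one of these intervals, its probability of being at $x>0$ must therefore increase by at least $T^{-o(1)}$. Throughout this interval, Eq. (25) gives $e^{-\kappa_0^-d_i}\le KP^{\rho/2}$ for one fixed side $i$.

On that side, choose the fixed point $\xi_*$ with $e^{-2\kappa_0^-\xi_*}=P^{(\rho-1)/2}$. It lies in the gap, since $\xi_*\le d_i/2+K$. For the lowest atom, Eq. (23) gives $|Y|^2\le KP^{(1+\rho)/2}$ within unit distance of $\xi_*$. By Eq. (21), the same bound holds for $|Y'(\xi_*)|^2$.

Including the remainder controlled by Eq. (7), the current at $\xi_*$ is $\tilde O(P^{(1+\rho)/2}+T^{-2})$. The probability between the origin and $\xi_*$ is $\tilde O(P)$, again by Eq. (23). The continuity equation then requires

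$$
1\lesssim TP^{(1+\rho)/2}+T^{-1}+P .
$$

By Eq. (24), every term on the right is a negative power of $T$. This contradiction proves Eq. (18).

***Discussion –*** We have determined how empty the central trap can be during slow SAP. For one atom, Eqs. (8) and (13) turn the $1/T$ estimate of Ref. [9] into a sharp theorem with an explicit optimal sequence. This sequence removes the fidelity plateau of fixed-geometry trajectories, such as those of Ref. [3]. It applies to any known static chain in the center, whether or not the chain has a level at the energy $E$. For several vibrational levels of identical tweezers, the $1/T$ law is unattainable and is replaced by $T^{-\gamma}$.

To give a sense of scale, take the harmonic approximation to the ground state, with $I$ between the classical turning points. In oscillator units, $v_1=e^{-x^2/2}$ and $v_2=e^{-x^2/2}\int_0^xe^{y^2}dy$. Equation (3) then gives $\tau\approx1.8/\omega$, or about $7.5\,\mu$s at the radial frequency of Ref. [3]. A wider interval gives a larger $\tau$.

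The optimality statements are asymptotic and concern coherent motion in one dimension. The construction requires the overlap of the Gaussian potentials to be small compared with the tunneling tails. This favors shallow tweezers and does not hold for the deep, closely spaced traps of Ref. [3], so we make no prediction for those data. In addition, our $P_2$ is the in-situ probability, which governs loss or scattering in the central region. It need not equal the population counted after the tweezers are separated. Including technical noise, and finding the sharp prefactor for several atoms, remain open problems.

**References**

[1] N. V. Vitanov, A. A. Rangelov, B. W. Shore, and K. Bergmann, Rev. Mod. Phys. **89**, 015006 (2017).

[2] K. Eckert *et al.*, Phys. Rev. A **70**, 023606 (2004); A. D. Greentree *et al.*, Phys. Rev. B **70**, 235317 (2004); R. Menchon-Enrich *et al.*, Rep. Prog. Phys. **79**, 074401 (2016).

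[3] Y. Florshaim, E. Zohar, D. Z. Koplovich, I. Meltzer, R. Weill, J. Nemirovsky, A. Stern, and Y. Sagi, arXiv:2305.16228.

[4] H. Yuan, C. P. Koch, P. Salamon, and D. J. Tannor, arXiv:1004.4050; D. Stefanatos and E. Paspalakis, arXiv:2212.13231.

[5] M. Rab *et al.*, Phys. Rev. A **77**, 061602(R) (2008).

[6] J. H. Cole, A. D. Greentree, L. C. L. Hollenberg, and S. Das Sarma, arXiv:0802.2398.

[7] A. Benseny, J. Bagudà, X. Oriols, and J. Mompart, arXiv:1107.4276.

[8] A. Negretti, A. Benseny, J. Mompart, and T. Calarco, arXiv:1112.3828.

[9] T. Opatrný and K. K. Das, Phys. Rev. A **79**, 012113 (2009), arXiv:0810.3372.

[10] B. Vogell, B. Vermersch, T. E. Northup, B. P. Lanyon, and C. A. Muschik, arXiv:1704.06233.

[11] H. Jiang, C. Barahona-Pascual, and J. J. García-Ripoll, arXiv:2603.19064; Y. Chen, X. Yang, and S. Gröblacher, arXiv:2603.25264; *Unified framework for quantum state transfer through multimode channels*, arXiv:2612.33283.

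[12] J. Muñoz, I. L. Egusquiza, A. del Campo, D. Seidel, and J. G. Muga, arXiv:0901.1371.

[13] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron, R. Seiler, and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987).

[14] J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997); A. N. Korotkov, Phys. Rev. B **84**, 014510 (2011).
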